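\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{erem}{Remark}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\def\Mk{\Bbbk}
\def\kC{\mathcal C} \def\kD{\mathcal D} \def\kE{\mathcal E}
\def\kM{\mathcal M} \def\kP{\mathcal P}
\def\Ga{\Gamma} \def\De{\Delta} \def\La{\Lambda}

\begin{document}
\title{Locality of tameness and derived tameness for glued algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
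\subjclass[2020]{Primary: 16G60, secondary: 15A21, 16E35}

\begin{abstract}
Let a finite dimensional algebra be glued from arbitrary algebras along vertices, either freely or with zero products. We prove that it is tame (derived tame) if and only if so are all its unfoldings along trees of diameter at most $38$. The bound depends neither on the algebras being glued nor on the algebraically closed ground field. In particular, for each finite set of algebras, finitely many forbidden trees determine which of their gluings are tame or derived tame.
\end{abstract}
\maketitle

\section*{Introduction}

The dichotomy theorems of Drozd \cite{d} and of Bekkert and Drozd \cite{bd} say that an algebra is tame or wild, and derived tame or derived wild. They do not say how much of the algebra must be inspected in order to tell which. Known criteria suggest that wildness always shows itself in a small part of the algebra or of a covering. This is so for strongly simply connected algebras \cite{bps} and, in the derived case, for tree algebras \cite{br,ge} and monomial algebras \cite{fx}. These criteria use quadratic forms and depend on the special shape of the algebras. Han's wild-rank conjecture \cite{h} expresses a related expectation for all algebras.

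We prove such a locality statement for algebras glued along vertices, with no assumption on the pieces or on the gluing pattern. Two kinds of gluing are treated. One is the operation that produces nodal and gentle algebras from hereditary ones \cite{bud,dz}. The other is the homotopy colimit along copies of the ground field. Schroll \cite{sch} points out that it is not known under which conditions a homotopy colimit of derived tame algebras is derived tame. For colimits of this kind our theorem gives a necessary and sufficient local condition. Covering theory \cite{do} compares an algebra with a whole infinite covering; what is new here is that a part of absolutely bounded diameter suffices.

The proof cuts the gluing at one edge. Either few indecomposables reach the edge from one side, and they split off, or each side imposes a long flag on the other. In the second case a dimension count forces the shape of a bunch of semichains \cite{nr,bo,cb}. The role of that shape is well known from the theory of marked quivers \cite{ro}. Measuring representation type by fields of definition is also not new, cf.\ \cite{sca}.

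The result falls short of a locality theorem for all algebras. It says nothing about the inside of a single piece, and it does not prove Han's conjecture.

\section{Glued algebras}\label{s1}

Fix an algebraically closed field $\Mk$. We use the notions of derived tame and derived wild algebras from \cite{bd}. Every finite dimensional algebra is tame or wild \cite{d}, and is derived tame or derived wild \cite[Main Theorem]{bd}. Finite and discrete types count as tame.

Let $H_1,\dots,H_s$ be finite dimensional algebras given by quivers with admissible relations. We call them \emph{blocks}. Write $H=\prod_vH_v=S\oplus J$, where $S$ is spanned by the vertex idempotents $e_i$ and $J=\rad H$. Let $\sim$ be an equivalence relation on the vertices of $H$. Vertices of the same block may be equivalent. A class with more than one element is called a \emph{node}.

\begin{defin}\label{glue}
\begin{enumerate}
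\item The \emph{nodal gluing} of the blocks is the subalgebra $S'\oplus J$ of $H$, where $S'$ is spanned by the sums of the $e_i$ over the equivalence classes.
\item The \emph{free gluing} is obtained by identifying equivalent vertices in the disjoint union of the quivers and imposing only the relations of the blocks. We consider it only when it is finite dimensional.
\item The \emph{gluing graph} $\Ga$ is the bipartite graph whose vertices are the blocks and the nodes. Each vertex $i$ of $H$ belonging to a node gives one edge, which joins this node to the block of $i$. Multiple edges may occur.
\item Let $A$ be a nodal or free gluing, and let $T$ be a finite subtree of a universal cover of a component of $\Ga$. Take a copy of the corresponding block for every block vertex of $T$, and glue these copies, by the same kind of gluing, as the edges of $T$ prescribe. The resulting algebra $A_T$ is an \emph{unfolding} of $A$. Its \emph{diameter} is that of $T$.
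\end{enumerate}
\end{defin}

Choose a basis of $J$ consisting of paths. By the normal form for coproducts \cite{be}, the free gluing has a basis formed by its vertex idempotents and the words $b_m\cdots b_1$ in these paths such that the end of $b_j$ and the start of $b_{j+1}$ are equivalent but distinct vertices of $H$. A word of $A_T$ gives a word of $A$ of the same length. Hence $A_T$ is finite dimensional whenever $A$ is.

\begin{theorem}[\sc Main Theorem]\label{main}
Let $A$ be a nodal or free gluing of arbitrary blocks. Then $A$ is tame (derived tame) if and only if all its unfoldings of diameter at most $38$ are tame (derived tame). In this case all its unfoldings are so.
\end{theorem}

The proof is given in Section \ref{s3}. We have not tried to optimize the constant. It cannot be less than $14$, as is seen by gluing the minimal wild quiver $T_{2,3,7}$ from its arrows.

\begin{corol}\label{cover}
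Two gluings of the same kind that have the same unfoldings of diameter at most $38$ are simultaneously tame, and simultaneously derived tame. In particular, these properties do not change when $\Ga$ is replaced by a finite covering of any degree.
\end{corol}

\begin{corol}\label{finite}
Fix a finite set of connected non-simple algebras and a kind of gluing. There is a finite list of labelled trees with the following property: a gluing of any number of copies of these algebras is wild if and only if one of the trees occurs in the universal cover of its gluing graph. The same holds, with another list, for derived wildness.
\end{corol}

\begin{proof}
If nine blocks meet at a node of a tree, then at least five arrows start, or at least five arrows end, at the corresponding vertex. The separated quiver is then wild, so the unfolding is wild and derived wild. Put all such stars in the list. There are only finitely many labelled trees of diameter at most $38$ whose nodes have valency at most $8$. Add those whose unfoldings are wild (derived wild).
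\end{proof}

\section{Related problems}\label{s2}

We restate all four cases of Theorem \ref{main} in one language. From now on a \emph{field} is an algebraically closed extension of $\Mk$.

\begin{defin}\label{problem}
A \emph{problem} $\kC$ consists of the following data.
\begin{enumerate}
\item For each field $K$, an additive $K$-category $\kC(K)$ with split idempotents and finite dimensional morphism spaces.
\item For each embedding $K\to K'$ over $\Mk$, a base change functor $X\mapsto X_{K'}$, compatible with composition of embeddings, such that $\Hom(X,Y)\otimes_KK'\simeq\Hom(X_{K'},Y_{K'})$.
\item A \emph{size} $|X|\in\mathbb N$, additive, positive on nonzero objects and invariant under base change.
\end{enumerate}
An object $X\in\kC(K)$ is \emph{defined over} a subfield $K_0$ if $X\simeq Y_K$ for some $Y\in\kC(K_0)$. We denote by $\td X$ the least transcendence degree over $\Mk$ of such a subfield, and require it to be finite. The problem is \emph{tame} if there is a constant $c$ such that $\td X\le c|X|$ for all $K$ and all $X\in\kC(K)$.
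\end{defin}

Since our fields are algebraically closed, base change preserves indecomposability and non-isomorphism. The Krull--Schmidt theorem then gives
\begin{equation}\label{e21}
 \td X\le\td(X\oplus Y)\le\td X+\td Y.
\end{equation}

A finite dimensional algebra $A$ defines the following problems.
\begin{itemize}
\item $\kM(A)$ consists of the finite dimensional $K\otimes A$-modules. The size is the dimension.
\item $\kP^{[a,b]}(A)$ consists of the minimal complexes of finitely generated projective $K\otimes A$-modules in degrees $a,\dots,b$, with chain maps as morphisms. The size is the number of indecomposable projective summands.
\item $\kD^{[a,b]}(A)$ consists of the objects of $D^b(K\otimes A)$ with homology in degrees $a,\dots,b$. The size is the total dimension of the homology.
\end{itemize}

\begin{prop}\label{tame}
\begin{enumerate}
\item $A$ is tame if and only if $\kM(A)$ is tame, if and only if $\kP^{[0,1]}(A)$ is tame.
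\item $A$ is derived tame if and only if all $\kP^{[a,b]}(A)$ are tame, if and only if all $\kD^{[a,b]}(A)$ are tame.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (2). Let $A$ be derived tame. In a fixed vector rank, the assertion that a given finite set of rational families and exceptional complexes exhausts the indecomposables is a first order statement with constants in $\Mk$. It therefore holds over every field. So $\td P\le1$ for every indecomposable bounded minimal complex $P$, and $\kP^{[a,b]}(A)$ is tame by \eqref{e21}.

Let $X\in\kD^{[a,b]}(A)$ be indecomposable, and let $P$ be its minimal projective resolution with the terms of degree greater than $N=b+1$ deleted. Then $X$ is recovered from $P$ by truncation, and $\Ker d_N\subseteq\rad P_N$. If $P$ were decomposable, it would have a nonzero summand with homology only in degree $N$. By minimality this summand would be concentrated in degree $N$, contrary to $\Ker d_N\subseteq\rad P_N$. Hence $\td X\le\td P\le1$, and $\kD^{[a,b]}(A)$ is tame.

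Let $A$ be derived wild, and let $P$ be a complex over $A\otimes\Sigma$ showing this, where $\Sigma=\Mk\langle x,y\rangle$. In each dimension, the assertion that $P\otimes_\Sigma L$ determines $L$ up to isomorphism is again first order. Let $L$ be given by a generic pair of $n\times n$ matrices over a field $K$. If $P\otimes_\Sigma L$ is defined over $K_0$, then $\Aut(K/K_0)$ fixes the isomorphism class of $L$. So the values at $L$ of all rational conjugation invariants lie in $K_0$, whence $\td(P\otimes_\Sigma L)\ge n^2+1$. These complexes lie in a fixed range of degrees and have size $O(n)$. Thus both problems fail to be tame for this range. The dichotomy of \cite{bd} completes the proof of (2).

The same argument, with \cite{d}, proves the first equivalence in (1). The second holds because the indecomposables of $\kP^{[0,1]}(A)$ are the minimal presentations of indecomposable modules and the complexes $P\to0$ with $P$ indecomposable.
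\end{proof}

A \emph{port} of a problem is a family of linear functors $F:\kC(K)\to\mathsf{vec}\,K$, compatible with base change, such that $\dim FX\le c|X|$ for a constant $c$.

\begin{defin}\label{graph}
A \emph{graph of problems} is a finite bipartite graph $\Ga$, whose vertices are called blocks and nodes, with the following data. Each block $v$ carries a problem $\kC_v$, and each edge $h$ at $v$ carries a port $F_h$ of $\kC_v$. We require that $h$ has a \emph{stalk}: an indecomposable $S_h\in\kC_v(\Mk)$ such that $\dim F_hS_h=1$ and $F_{h'}S_h=0$ for the other edges $h'$ at $v$.

An object of the \emph{glued problem} $\kC(\Ga)$ consists of objects $X_v\in\kC_v(K)$ for the blocks, vector spaces $W_\nu$ for the nodes, and isomorphisms $\theta_h:F_hX_v\to W_\nu$ for the edges $h=v\nu$. Morphisms are compatible families of morphisms. The size is $\sum|X_v|+\sum\dim W_\nu$.
\end{defin}

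We regard a node as the problem $\mathsf{vec}$ with the identity port on each of its edges. A \emph{graph over} $\Ga$ is a finite graph $\De$ with a morphism $\De\to\Ga$ that is injective on the edges at each vertex. It inherits the data of Definition \ref{graph}, so $\kC(\De)$ is defined. Ports that correspond to no edge of $\De$ are ignored.

Let $\Ga$ be the gluing graph of an algebra $A$, and fix a range $[a,b]$. Let $\Ga^\sharp$ be the graph with the same blocks, with nodes $(\nu,n)$ and with edges $(i,n)$, where $a\le n\le b$.

\begin{prop}\label{algebras}
In each case below, the problem attached to $A$ is tame if and only if the glued problem is.
\begin{enumerate}
\item $A$ is a nodal gluing. Take $\kP^{[a,b]}(A)$ and the graph $\Ga^\sharp$, with $\kC_v=\kP^{[a,b]}(H_v)$ and $F_{i,n}P=e_i(P_n/JP_n)$.
\item $A$ is a free gluing. Take $\kM(A)$ and the graph $\Ga$, with $\kC_v=\kM(H_v)$ and $F_iX=e_iX$.
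\item $A$ is a free gluing. Take $\kD^{[a,b]}(A)$ and the graph $\Ga^\sharp$, with $\kC_v=\kD^{[a,b]}(H_v)$ and $F_{i,n}X=\mathrm H_n(e_iX)$.
\end{enumerate}
\end{prop}

\begin{proof}
The stalks are an indecomposable projective in degree $n$ in case (1), a simple module in case (2), and a simple module in degree $n$ in case (3). In each case we give a functor to the glued problem that is bijective on isomorphism classes, commutes with base change and changes sizes by a bounded factor.

(1) Write projective $A$-modules as $A\otimes_{S'}W$. Then
\[
 \Hom_A(A\otimes W,A\otimes W')=\Hom_{S'}(W,W')\oplus\Hom_{S'}(W,J\otimes_{S'}W').
\]
After applying $H\otimes_A-$ the second summand stays the same, and the first is replaced by $\Hom_S(S\otimes W,S\otimes W')$. Differentials of minimal complexes belong to the second summand. Hence the functor sending $P$ to $H\otimes_AP$, with the identifications of tops given by $P/JP$, is an equivalence.

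(2) This is the definition of a free gluing.

(3) Use restriction to the blocks. This functor reflects isomorphisms, so it suffices to show that it is dense and full.

Represent the components of a glued object by bounded complexes $X_v$ of modules. As a complex of vector spaces, $e_iX_v$ is the sum of its homology and a contractible complex. By adding contractible complexes of simple modules to the $X_v$, we can make the contractible parts at all edges of each node isomorphic. The given isomorphisms of homology then lift to isomorphisms of complexes, and these define a complex of $A$-modules. So the functor is dense.

For $A$-modules $X,Y$ with $X$ projective, consider the sequence
\[
 0\to\Hom_A(X,Y)\to\bigoplus_v\Hom_{H_v}(X_v,Y_v)\oplus\bigoplus_\nu\Hom(X_\nu,Y_\nu)
 \to\bigoplus_{h=v\nu}\Hom(X_\nu,Y_\nu)\to0.
\]
It is left exact by (2). An element of the last term, used as the off-diagonal part of the gluing maps, defines an extension of $X$ by $Y$. A splitting of this extension gives a preimage, so the sequence is exact. Moreover, each $X_v$ is a projective $H_v$-module, as is seen by sorting the basis words of Section \ref{s1} by their last letter. Now let $X$ be a right bounded complex of projectives and $Y$ a bounded complex. The long exact homology sequence shows that the functor is full.
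\end{proof}

We shall use \emph{extension by stalks}. Suppose that $\hat\De$ is obtained from $\De$ by attaching trees, possibly infinite, and that $\hat\De\to\Ga$ is still injective on the edges at each vertex. Let $X\in\kC(\De)$, and let $W$ be the port space of $X$ at a new edge that leaves $\De$. If the new end of this edge is a block, place $S_h\otimes W$ there, where $h$ is the edge. If it is a node, place $W$ there, and place $S_h\otimes W$ at each further block joined to it by an edge $h$. Place $0$ at all remaining vertices.

The resulting object $\hat X$ has finite support and restricts to $X$. An endomorphism of $S_h\otimes W$ that is nilpotent on $W$ is nilpotent. Hence $\hat X$ is indecomposable if $X$ is.

\begin{lemma}\label{push}
Let $\De$ be a graph over $\Ga$.
\begin{enumerate}
\item If $\kC(\Ga)$ is tame, so is $\kC(\De)$.
\item If $\De\to\Ga$ is a covering whose degree is invertible in $\Mk$, the converse holds.
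\end{enumerate}
\end{lemma}

\begin{proof}
For a covering $\pi$, let $\pi^*$ be the pull-back, and let $\pi_*$ be the direct sum over fibres, defined on objects of finite support. Both commute with base change.

(1) Attach trees to $\De$ so as to obtain a covering $\pi:\hat\De\to\Ga$. For $X\in\kC(\De)$, the object $\hat X$ is a direct summand of $\pi^*\pi_*\hat X$. So $X$ is a direct summand of the restriction of $\pi^*\pi_*\hat X$ to $\De$. By \eqref{e21}, $\td X\le\td\pi_*\hat X$. Finally, $|\pi_*\hat X|\le c|X|$ for a constant $c$.

(2) The composition of the diagonal map $X\to\pi_*\pi^*X$ and the sum map $\pi_*\pi^*X\to X$ is multiplication by the degree. Hence $X$ is a direct summand of $\pi_*\pi^*X$, and $\td X\le\td\pi^*X$.
\end{proof}

\section{Proof of the Main Theorem}\label{s3}

Theorem \ref{main} is a consequence of the following result.

\begin{theorem}\label{mproblem}
Let $\Ga$ be a graph of problems. If $\kC(T)$ is tame for every tree $T$ over $\Ga$ of diameter at most $38$, then $\kC(\Ga)$ is tame.
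\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
Apply Propositions \ref{tame} and \ref{algebras} to $A$ and to its unfoldings. For the tameness of a nodal gluing use the range $[0,1]$. In case (2) of Proposition \ref{algebras}, read $\Ga^\sharp=\Ga$ and $T^\sharp=T$.

For any unfolding $A_T$, the graph $T^\sharp$ is a graph over $\Ga^\sharp$. By Lemma \ref{push}(1), if $A$ is tame (derived tame), so is $A_T$.

Conversely, let $T'$ be a tree over $\Ga^\sharp$ of diameter at most $38$. The composite $T'\to\Ga$ lifts to the universal cover. Its image there is a tree $T$ of diameter at most $38$, and $T'$ is a graph over $T^\sharp$. By hypothesis $\kC(T^\sharp)$ is tame, hence so is $\kC(T')$. Theorem \ref{mproblem} now applies to $\Ga^\sharp$.
\end{proof}

We prove Theorem \ref{mproblem} by cutting edges. Let $\De$ be a graph over $\Ga$ without cycles of length less than $40$, and let $e=xy$ be an edge of $\De$. For $r\le18$, let $B_r$ be the subgraph spanned by the vertices at distance at most $r$ from $y$ in $\De-e$. It is a tree and does not contain $x$. Put $B=B_{18}$, and define $B'$ in the same way with $x$ in place of $y$.

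Let $\De_e$ be obtained from $\De-e$ by attaching a new copy of $B$ to $x$ and a new copy of $B'$ to $y$, each by a copy of $e$. It is again a graph over $\Ga$ without cycles of length less than $40$.

\begin{prop}\label{cut}
If $\kC(\De_e)$ is tame, so is $\kC(\De)$.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{mproblem}]
First, $\kC(T)$ is tame for every tree $T$ over $\Ga$, by induction on the number of vertices. Indeed, if $T$ has diameter at least $39$, let $e$ be the middle edge of a path of length $39$. Then $T_e$ is a disjoint union of two trees, each with fewer vertices than $T$.

Next, $\kC(\De)$ is tame for every $\De$ over $\Ga$ without cycles of length less than $40$, by induction on the first Betti number. Indeed, this number drops on passing to $\De_e$ if $e$ lies on a cycle.

Finally, we may assume that $\Ga$ is connected. Let $\ell$ be a prime invertible in $\Mk$. Free groups are residually finite $\ell$-groups, so $\Ga$ has a finite covering of $\ell$-power degree without cycles of length less than $40$. Apply Lemma \ref{push}(2).
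\end{proof}

It remains to prove Proposition \ref{cut}, so we assume from now on that $\kC(\De_e)$ is tame. Let $F$ be the port of $\kC(B_r)$ given by the edge $e$ at $y$. Let $\ell_r\le\infty$ be the supremum of $\sum_j\dim FY_j$ over all fields $K$ and all finite sets of pairwise non-isomorphic indecomposables $Y_j\in\kC(B_r)(K)$. Call $B$ \emph{long} if $\ell_{18}\ge10$, and \emph{short} otherwise. The same terms apply to $B'$.

\begin{lemma}\label{short}
If $B$ or $B'$ is short, then $\kC(\De)$ is tame.
\end{lemma}

\begin{proof}
By symmetry we may suppose that $B$ is short. Extension by stalks gives $1\le\ell_0\le\ell_2\le\dots\le\ell_{18}\le9$. Hence $\ell_r=\ell_{r+2}$ for some $r\le16$. Over any sufficiently large field, every indecomposable $Y\in\kC(B_{r+2})$ with $FY\ne0$ is therefore the extension by stalks of an object of $\kC(B_r)$. Such an extension has zero port space at every edge of $\De-e$ that leaves $B_{r+2}$. By base change, this vanishing holds over all fields.

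Let $X\in\kC(\De)$. Decompose its restriction to $B_{r+2}$ as $X'\oplus X''$, where $FX''=0$ and $X'$ is a sum of indecomposables on which $F$ is nonzero. Define $Z\in\kC(\De_e)$ as follows.
\begin{itemize}
\item On $\De-e$ take $X$, with its restriction to $B_{r+2}$ replaced by $X''$. This is possible because $X'$ has zero port spaces at the edges leaving $B_{r+2}$.
\item On the new copy of $B$ take $X'$, extended by zero and attached to $x$ by $\theta_e$.
\item On the new copy of $B'$ take $0$.
\end{itemize}
Then $|Z|=|X|$, and $X$ is recovered from $Z$ by taking the direct sum over the two copies of $B$. This operation commutes with base change, so $\td X\le\td Z$.
\end{proof}

Suppose now that $B$ and $B'$ are both long. Put $\kE=\kC(\De-e)$, and let $F_1$ and $F_2$ be its ports given by $e$ at $x$ and at $y$. The problem $\kE$ is tame by Lemma \ref{push}(1), since $\De-e$ is a subgraph of $\De_e$. An object of $\kC(\De)$ is a pair $(X,\theta)$ with $X\in\kE$ and $\theta:F_1X\xrightarrow{\sim}F_2X$. Let $\La(X)$ be the image of $\End X$ in $\End F_1X\times\End F_2X$.

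\begin{lemma}\label{count}
Let $X\in\kE(K)$, let $F_cX=V_c\oplus V'_c$ for $c=1,2$ be any decompositions of vector spaces, and put $v_c=\dim V_c$. Let $\pr$ send a pair of operators to their diagonal blocks on $V_1$ and $V_2$. Then
\[
 \dim\pr\La(X)\ge\tfrac9{20}(v_1^2+v_2^2).
\]
\end{lemma}

\begin{proof}
Enlarging $K$, choose $Y_1\in\kC(B)(K)$ and $Y_2\in\kC(B')(K)$ that are sums of pairwise non-isomorphic indecomposables and have port spaces of dimension at least $10$. The algebra $\End Y_c$ is basic, so it acts on $FY_c$ by triangular matrices in a suitable basis.

For $m\ge1$ consider $X^{10m}$ and $Y_c^{mv_c}$. In $F_c(X^{10m})$ call the summand $V_c^{10m}$ \emph{active}. In $F(Y_c^{mv_c})$ call active the span of all copies of the first ten basis vectors. Both active parts have dimension $10mv_c$.

Each of these four ports has an object on which it is one-dimensional: a stalk or, at a node, the space $K$ with stalks at the adjacent blocks. For $F_1$ and $F_2$ this object vanishes at the other port. Adding $O(m)$ such objects, we obtain $\tilde X,\tilde Y_1,\tilde Y_2$ for which the inactive complements in $F_c\tilde X$ and $F\tilde Y_c$ have equal dimensions. Fix isomorphisms between these complements. Let $\Theta$ be the variety of pairs of block diagonal isomorphisms $F_c\tilde X\to F\tilde Y_c$ that are the fixed ones on the inactive parts and arbitrary on the active parts. Then $\dim\Theta=100m^2(v_1^2+v_2^2)$, and each point of $\Theta$ defines an object of $\kC(\De_e)$ of size $O(m)$.

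The isomorphism classes of gluings of $\tilde X,\tilde Y_1,\tilde Y_2$ are the orbits of $\Aut\tilde X\times\Aut\tilde Y_1\times\Aut\tilde Y_2$. Stabilizers are unit groups of algebras, hence are smooth. So the tangent space to the orbit of $\theta$ consists of the elements $\psi\theta-\theta\varphi$, where $\varphi$ and $\psi$ come from endomorphisms. Project to the active blocks. This projection is injective on the tangent space of $\Theta$. As $\theta\in\Theta$ is block diagonal, the projection of $\psi\theta-\theta\varphi$ depends only on the active diagonal blocks of $\varphi$ and $\psi$. The active block of an endomorphism of $\tilde Y_c$ is block triangular, with ten diagonal blocks of size $mv_c$. Hence every orbit meets $\Theta$ in dimension at most
\[
 d=100m^2\dim\pr\La(X)+55m^2(v_1^2+v_2^2).
\]

Let $\theta$ be a generic point of $\Theta$ over $K$, with coordinates in a larger field, and let $Z$ be the corresponding object. Choose a field of definition of $Z$ of transcendence degree $\td Z$, and let $K_1$ be the algebraic closure of its compositum with $K$. Base change reflects isomorphism, so the orbit of $\theta$ contains a point over $K_1$. Thus $\theta$ lies in a $K_1$-variety of dimension at most $d$, and $\dim\Theta\le\td Z+d$. That is,
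\[
 \td Z\ge100m^2\bigl(\tfrac9{20}(v_1^2+v_2^2)-\dim\pr\La(X)\bigr).
\]
The left side is $O(m)$ by tameness, and the lemma follows.
\end{proof}

For an element $l$ of an algebraic group $G$, let $z_G(l)$ be the dimension of its centralizer.

\begin{lemma}\label{shape}
Let $X\in\kE(K)$. There is a parabolic subgroup $LU$ of $\GL(F_1X)\times\GL(F_2X)$, with Levi factor $L$ and unipotent radical $U$, such that $\La(X)^\times=L'U$. Here $L'\subseteq L$ is a product of general linear groups, and $z_{L'}(l)\ge\frac12z_L(l)$ for all $l\in L'$.
\end{lemma}

\begin{proof}
Write $X=\bigoplus_jY_j^{d_j}$ with pairwise non-isomorphic indecomposables $Y_j$. Summands on which both ports vanish do not affect $\La(X)$ and may be omitted. Put $Y=\bigoplus_jY_j$. Choose a composition series of the $\End Y$-module $F_cY$, and lift each factor to a vector in some $F_cY_j$. We call the resulting ordered basis vectors \emph{letters}. Then $\La(Y)$ is the direct sum of the span of the idempotents of the $Y_j$ and a space $N$ of strictly upper triangular matrices. Put $n_{cj}=\dim F_cY_j$ and $n_j=n_{1j}+n_{2j}$.

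Suppose that $n_j\ge3$. Apply Lemma \ref{count} to $Y_j$ and the span of three of its letters. If they lie in one port, we get $4\ge\frac9{20}\cdot9$. Otherwise we get $2\ge\frac9{20}\cdot5$. Both inequalities are false, so $n_j\le2$. If $Y_j$ has two letters in one port, the same lemma gives $\dim\La(Y_j)=2$. In all other cases $\dim\La(Y_j)=1$. Thus the number
\[
 s_j=\dim\La(Y_j)-\tfrac12(n_{1j}^2+n_{2j}^2)
\]
equals $\frac12$ if $n_j=1$, and $0$ if $n_j=2$.

For $i\ne j$, there are $n_{1i}n_{1j}+n_{2i}n_{2j}$ upper triangular matrix units joining a letter of $Y_i$ and a letter of $Y_j$. The components of $N$ between $Y_i$ and $Y_j$ lie in their span. Let $\delta_{ij}$ be the codimension. Apply Lemma \ref{count} to $\bigoplus Y_j^{a_j}$ and the whole port spaces. Subtracting $\frac12(v_1^2+v_2^2)$ from both sides, we obtain
\begin{equation}\label{e31}
 \sum_js_ja_j^2-\sum_{i<j}\delta_{ij}a_ia_j\ \ge\ -\frac1{20}\Bigl(\sum_jn_ja_j\Bigr)^2
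\end{equation}
for all non-negative integers $a_j$. This excludes three configurations.
\begin{itemize}
\item $n_i=n_j=2$ and $\delta_{ij}\ge1$. For $a_i=a_j=1$, inequality \eqref{e31} would give $-1\ge-\frac{16}{20}$.
\item $n_i=2$, $n_j=1$ and $\delta_{ij}\ge1$. For $a_i=2$, $a_j=1$ it would give $-\frac32\ge-\frac{25}{20}$.
\item $n_i=n_j=n_k=1$ and $\delta_{ij},\delta_{ik}\ge1$, with $j\ne k$. For $a_i=2$, $a_j=a_k=1$ it would give $-1\ge-\frac{16}{20}$.
\end{itemize}
Hence $\delta_{ij}\ne0$ only for certain disjoint \emph{pairs} of objects, each of which has a single letter, both in the same port. The space $N$ is spanned by all strictly upper triangular matrix units, except one for each pair. The two letters of a pair are adjacent, since otherwise the missing unit would be a product of two units from $N$.

Passing from $Y$ to $X$ replaces each letter of $Y_j$ by a space of dimension $d_j$. Let $LU$ be the block triangular group that has a diagonal block $\GL_{d_i+d_j}$ for each pair, and a diagonal block $\GL_{d_j}$ for each remaining letter of each $Y_j$. Then $\La(X)^\times=L'U$ with $L'=\prod_j\GL_{d_j}$. The embedding $L'\subseteq L$ is a product of embeddings of three types:
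\[
 \GL_d=\GL_d,\qquad \GL_d\subset\GL_d\times\GL_d\ \text{(diagonal)},\qquad \GL_d\times\GL_{d'}\subset\GL_{d+d'}.
\]
The inequality for centralizers is clear for the first two types. For the third, recall that the dimension of the space of intertwiners between two operators is $\sum\lambda_t\mu_t$. The sum is over all eigenvalues and all $t$, and $\lambda_t,\mu_t$ count the Jordan blocks of size at least $t$ of the two operators. The inequality then follows from $2\lambda_t\mu_t\le\lambda_t^2+\mu_t^2$.
\end{proof}

Groups of this shape define bunches of semichains, so the last step could be extracted from their classification \cite{bo,cb}. We give a direct proof based on two results, both valid in every characteristic.
\begin{itemize}
\item Let $LU$ be a parabolic subgroup of a connected reductive group, let $C$ be a conjugacy class of that group, and let $l\in L$. Then $\dim(C\cap lU)\le\frac12(\dim C-\dim L+z_L(l))$ \cite[Proposition 1.2]{l}.
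\item An irreducible variety with an action of an algebraic group has a dense invariant open subset that admits a geometric quotient \cite{r}.
\end{itemize}

\begin{lemma}\label{param}
For every $(X,\theta)\in\kC(\De)(K)$ we have $\td(X,\theta)\le\td X+2n$, where $n=\dim F_1X$.
\end{lemma}

\begin{proof}
We may assume that $X$ comes from a subfield $K_0$ of transcendence degree $\td X$. Over $K_0$, let $G=\La(X)^\times=L'U$ act on the variety $\Omega$ of isomorphisms $F_1X\to F_2X$. Elements of $G$ lift to automorphisms of $X$, so points of one orbit give isomorphic objects. Put
\[
 I=\{(g,\omega)\in G\times\Omega\mid g_2\omega=\omega g_1\}.
\]

Fix $l\in L'$. If $g\in lU$ has a fixed point in $\Omega$, then $g_1$ and $g_2$ lie in one conjugacy class $C$ of $\GL_n$. Only finitely many $C$ occur, since the eigenvalues are those of $l$. Write $\dim C=n^2-z$, so that the fixed points of $g$ form a variety of dimension $z$. Since $2n^2=\dim L+2\dim U$, the first result quoted above gives
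\[
 \dim\bigl((C\times C)\cap lU\bigr)\le\dim U-z+\tfrac12z_L(l).
\]
By Lemma \ref{shape}, the fibre of $I\to L'$ over $l$ therefore has dimension at most $\dim U+z_{L'}(l)$. Only finitely many conjugacy classes of $L'$ have given characteristic polynomials. Hence the set of $l$ with $z_{L'}(l)=t$ has dimension at most $\dim L'-t+\rk L'$. Consequently,
\[
 \dim I\le\dim G+\rk L'\le\dim G+2n.
\]

Let $Z\subseteq\Omega$ be the smallest closed $G$-invariant $K_0$-subvariety such that $\theta\in Z(K)$. It is irreducible because $G$ is connected. Let $q:Z_0\to Z_0/G$ be a geometric quotient of a dense invariant open subset of $Z$. Then $\theta\in Z_0(K)$ by the minimality of $Z$. The part of $I$ lying over $Z_0$ has dimension $\dim G+\dim Z_0/G$, so $\dim Z_0/G\le2n$.

Let $K_1$ be the algebraic closure of $K_0(q(\theta))$ in $K$. The fibre of $q$ over $q(\theta)$ is the orbit of $\theta$, and it has a point over $K_1$. Thus $(X,\theta)$ is defined over $K_1$, whose transcendence degree is at most $\td X+2n$.
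\end{proof}

Since $\kE$ is tame and $n=O(|X|)$, Lemma \ref{param} shows that $\kC(\De)$ is tame when $B$ and $B'$ are both long. Together with Lemma \ref{short}, this proves Proposition \ref{cut}, and hence Theorems \ref{mproblem} and \ref{main}. \qed

\begin{erem}
Theorem \ref{mproblem} uses nothing about the pieces beyond Definitions \ref{problem} and \ref{graph}. It therefore applies equally to representations of boxes, of dg algebras or to coherent sheaves, whenever these are glued along vector spaces and the stalks exist.
\end{erem}

\end{document}
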